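# Optimal Bicriteria Guarantees for the General Submodular Cover Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Submodular Cover (SCP), which asks for a smallest set whose value under a submodular function $f$ reaches a threshold $\tau$, without assuming that $f$ is monotone. Chen and Crawford (2023) reach value $(1-\epsilon)\tau$ with $O(|OPT|/\epsilon)$ elements. Our contributions are: (i) We reach the same value with about $\ln(1/\epsilon)|OPT|$ elements, as in the monotone case, using a number of queries that is linear in the size of the universe and single-exponential in $|OPT|$; (ii) We prove that this size and the base $\Theta(1/\epsilon)$ of the exponential are optimal, and that the linear and exponential factors must multiply; and (iii) We reach value $(1/2-\epsilon)\tau$ in polynomial time with $2|OPT|$ elements, improving on the $O(|OPT|/\epsilon)$ of Feldman and Kuhnle (2025).

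## 1 Introduction

Let $U$ be a universe of size $n$. A function $f:2^U\to\mathbb R$ is *submodular* if an element never adds more to a set than it adds to a subset of that set. Many natural examples, such as graph cuts and summarization objectives that penalize redundancy, are not monotone. We consider the following problem for such functions.

**Problem 1 (SCP).** Given value queries to a nonnegative submodular $f$ and a threshold $\tau$ that some set attains, find a smallest $X\subseteq U$ with $f(X)\ge\tau$.

Let $k$ be the optimal size. For monotone $f$, the greedy algorithm reaches $(1-\epsilon)\tau$ with $\lceil k\ln(1/\epsilon)\rceil$ elements. For general $f$, Theorem 4 of Chen and Crawford (2023) shows that their algorithm `stream-c` reaches $(1-\epsilon)\tau$ with about $2k/\epsilon$ elements. It makes $O((n/\epsilon)\log k)$ queries to filter $U$ and solves the filtered instances exactly, which takes $(1/\epsilon)^{O(k/\epsilon)}$ queries by exhaustive search. The contributions of this paper are:

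- **(i)** We remove the gap in solution size between the monotone and general cases. For any $\alpha\in(0,1]$, we reach $(1-\epsilon)\tau$ deterministically with $\lceil(\ln(1/\epsilon)+\alpha)k\rceil$ elements. A randomized version needs only $nk\ln(e/\epsilon)\cdot O(1/(\alpha\epsilon))^k$ queries.
- **(ii)** We prove three lower bounds. The size ratio $\ln(1/\epsilon)$ cannot be improved with $h(k)n^{O(1)}$ queries, for any function $h$. Reaching $(1-\epsilon)\tau$ takes $\Omega(1/\epsilon)^{k-1}$ queries, however large the solution may be. Finally, our query bounds multiply $n$ by an exponential, whereas that of `stream-c` adds the two, and we show that every algorithm with size ratio $o(1/\epsilon)$ must pay such a product.
- **(iii)** With polynomially many queries, no fraction of $\tau$ above $1/2$ can be guaranteed. We reach $(1/2-\epsilon)\tau$ with $2k$ elements. To our knowledge, this is the first size ratio for this problem that does not grow as $\epsilon\to0$. We do not know whether $2$ is optimal.

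The results are theoretical. The appendix contains a summary table and all proofs.

### 1.1 Preliminary definitions

We use the following conventions:

(i) $OPT$ is an optimal solution and $k=|OPT|$. We assume $f(\emptyset)<\tau$, so $k\ge1$.

(ii) A $(\beta,\gamma)$-bicriteria algorithm returns $S$ with $|S|\le\beta k$ and $f(S)\ge\gamma\tau$. We call $\beta$ its size ratio.

(iii) SMP is the dual problem of maximizing $f$ over sets of size at most $\kappa$.

(iv) $\Delta f(S,u)=f(S\cup\{u\})-f(S)$, $[m]=\{1,\dots,m\}$, and $r_+=\max\{r,0\}$.

(v) $F(p)=\mathbb E f(A)$, where $A$ contains each $u$ independently with probability $p_u$.

(vi) $\mathtt{greedy}(W,t)$ starts from $S=\emptyset$ and takes $t$ steps. A step adds the element of $W\setminus S$ with the largest marginal gain if that gain is positive, and otherwise does nothing. Ties are broken by a fixed order.

(vii) Throughout, $\epsilon,\delta\in(0,1/2)$ and $\alpha\in(0,1]$.

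### 1.2 Related Work

Crawford (2023) gave an $(O(1/\epsilon^2),1/2-\epsilon)$-bicriteria algorithm for general SCP. She also showed, from the hardness result of Feige et al. (2011), that $1/2$ is the limit for polynomially many queries. Feldman and Kuhnle (2025) lowered the size ratio to $O(1/\epsilon)$. Size ratio $1$ is impossible, since SMP cannot be approximated beyond $8/17$ with polynomially many queries (Feldman and Kuhnle, 2026).

The work closest to (i) concerns SMP with the budget $\kappa$ as a parameter. Rubinstein and Zhao (2022) obtained ratio $0.539$. Nematollahi et al. (2025) obtained $1-1/e-\epsilon$, even for matroids, in time $n\cdot2^{\tilde O(\kappa/\mathrm{poly}(\epsilon))}$. Both alternate between filtering and guessing optimal elements, and neither treats cover. We also guess optimal elements. Our other ingredients are the disjoint solutions of Gupta et al. (2010) and Crawford (2023), and the subsampled greedy algorithm of Feldman et al. (2017).

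For (ii), our first two lower bounds use the hidden-set function of Nemhauser and Wolsey (1978), and the first is essentially their theorem restated for cover. The third uses a new construction that hides a partition in the manner of Feige et al. (2011). Rubinstein and Zhao (2022) prove a related barrier for streaming, and Kuhnle (2026) studies how much value survives when the universe is filtered.

For (iii), we prove an inequality whose error term is linear in the optimal solution, and then apply online gradient ascent. This is the upper-linearization method of Pedramfar and Aggarwal (2024). For SMP with no violation of the budget, it has recently given the ratios $4/9$ (Aggarwal and Lu, 2026) and $2\sqrt3-3$ (Aggarwal and Du, 2026). Our Lemma 3 is a close relative of those inequalities: its proof gives $4/9$ when $2x/(1+2x)$ is replaced by $x/(1+x)$. We claim the consequence for SCP as new, not the method.

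## 2 Algorithms and Theoretical Guarantees

Section 2.1 presents `branch-c` and `sample-c`, which return nearly feasible solutions. Section 2.2 gives the lower bounds. Section 2.3 presents the polynomial time algorithm `half-c`.

### 2.1 Nearly feasible submodular cover

The greedy algorithm fails for non-monotone $f$ because its choices can lower the value of $OPT$. Disjoint greedy solutions cannot all do this. However, deleting one solution before building the next may also delete elements of $OPT$. Our algorithm `branch-c` guesses the at most $k$ steps at which an element of $OPT$ is first chosen, and protects those elements from deletion. Set

$$m=\lceil 4/(\alpha\epsilon)\rceil,\qquad t_\kappa=\lceil(\ln(1/\epsilon)+\alpha)\kappa\rceil,\qquad L=\lceil\ln(1/\epsilon)+\alpha\rceil .$$

> **Algorithm 1:** `branch-c`
>
> For $\kappa=1,\dots,n$, and for each $I\subseteq[m]\times[t_\kappa]$ with $|I|\le\kappa$, set $W\gets U$ and $P\gets\emptyset$. Then for $j=1,\dots,m$:
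> 1. $S_j\gets\mathtt{greedy}(W,t_\kappa)$. If $f(S_j)\ge(1-\epsilon)\tau$, return $S_j$.
> 2. For each $(j,i)\in I$, add to $P$ the element, if any, chosen in step $i$ of this call.
> 3. $W\gets W\setminus(S_j\setminus P)$.

**Theorem 1.** *`branch-c` is deterministic and returns $S$ with $f(S)\ge(1-\epsilon)\tau$ and $|S|\le\lceil(\ln(1/\epsilon)+\alpha)k\rceil$, in $O(nk(emL)^{k+1})$ queries.*

Randomization removes the factor $L$ from the base. The algorithm `sample-c` waits for a sparse random sample that contains all of $OPT$.

> **Algorithm 2:** `sample-c`
>
> For $\kappa=1,\dots,n$, repeat $\lceil2m^\kappa\ln(1/\delta)\rceil$ times:
> 1. Put each element of $U$ in $R$ independently with probability $1/m$.
> 2. $S\gets\mathtt{greedy}(R,t_\kappa)$. If $f(S)\ge(1-\epsilon)\tau$, return $S$.

**Theorem 2.** *With probability at least $1-\delta$, `sample-c` returns $S$ with $f(S)\ge(1-\epsilon)\tau$ and $|S|\le\lceil(\ln(1/\epsilon)+\alpha)k\rceil$, in $O(nkL\,m^k\ln(1/\delta))$ queries.*

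Both proofs rest on two lemmas. Fix a set $O$, and define the *harm* of $X\subseteq U$ by

$$H(X)=f(O)-\min_{B\subseteq X}f(O\cup B).$$

Harm is nonnegative, is monotone in $X$, and depends only on $X\setminus O$. Lemma 1 is a form of Claim 1 of Crawford (2023), and Lemma 2 is the usual greedy analysis.

**Lemma 1.** *If $X_1\setminus O,\dots,X_m\setminus O$ are pairwise disjoint, then $\sum_jH(X_j)\le f(O)$.*

**Lemma 2.** *If $O\subseteq W$, $|O|\le\kappa$ and $S=\mathtt{greedy}(W,t)$, then $f(S)\ge(1-e^{-t/\kappa})(f(O)-H(S))$.*

The proof of Theorem 2 also applies to SMP. Take $t=\kappa$ and $m=\lceil2/\epsilon\rceil$, and keep the best set found. This gives ratio $1-1/e-\epsilon$ in $O(n\kappa\lceil2/\epsilon\rceil^\kappa\ln(1/\delta))$ queries, which improves the bound of Nematollahi et al. (2025) for cardinality constraints.

### 2.2 Lower bounds for nearly feasible submodular cover

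The next theorem concerns randomized algorithms that, on every instance, succeed within the stated number of queries with probability at least $1/2$.

**Theorem 3.**

*(a) Fix $\epsilon$, a ratio $0<\beta<\ln(1/\epsilon)$, a function $h$ and a positive integer $r$. No $(\beta,1-\epsilon)$-bicriteria algorithm uses at most $h(|OPT|)n^r$ queries, even for monotone $f$.*

*(b) Let $\epsilon\le e^{-5}$ and $q\ge8$. On instances with $|OPT|\le q$ and $n=\lfloor q/(2\epsilon)\rfloor$, finding any set of value at least $(1-\epsilon)\tau$ requires at least $\frac1{12}(28\epsilon)^{-(q-1)}-1$ queries.*

*(c) There is an absolute constant $c>0$ such that the following holds for all $\epsilon\le c$, $q\ge1$ and $n\ge3q$. On instances with $|OPT|\le2q$, a $(c/\epsilon,1-\epsilon)$-bicriteria algorithm requires at least $5\epsilon n\,e^{q/72}/q^2-1$ queries.*

By (a), the size in Theorems 1 and 2 is optimal up to $\alpha$ and rounding. By (b), the base in Theorem 2 is optimal up to a constant factor when $\alpha$ is fixed.

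In (c), take $q$ large and then let $n\to\infty$. This shows that every algorithm using $n\cdot\mathrm{poly}(k,1/\epsilon)+h(k,\epsilon)$ queries has size ratio $\Omega(1/\epsilon)$. So `stream-c` is optimal up to a constant among algorithms with a query bound of its form.

### 2.3 Polynomial time submodular cover

The algorithm `half-c` maintains a fractional guess $x\in[0,1]^U$ of $OPT$. From $x$ we define probabilities $p(x)$ and a random vector $g(x)$.

Number the elements $1,\dots,n$ so that $\omega_i=2x_i(1-x_i)$ is nondecreasing, and let

$$p_i=\frac{2x_i}{1+2x_i}\le 2x_i .$$

Draw $A$ by including each $i$ independently with probability $p_i$. With $A_i=A\cap[i]$ and $U_i=\{i+1,\dots,n\}$, put

$$a_i=\Delta f(A_{i-1},i),\qquad b_i=\Delta f(A_{i-1}\cup U_i,i),\qquad g_i=(1-p_i)a_i+p_ib_i .$$

One sample of $g(x)$ costs $4n$ queries.

We round by randomized pipage rounding (Călinescu et al., 2011; Chekuri et al., 2010). Given $p\in[0,1]^U$ and an integer $K\ge\sum_ip_i$, it returns in polynomial time a set $S$ with $|S|\le K$ and $\mathbb Ef(S)\ge F(p)$, for every submodular $f$.

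> **Algorithm 3:** `half-c`
>
> If a set of size at most one has value at least $\tau/2$, return it. Otherwise let $M=n\tau/2$. For $\kappa=1,\dots,n$, set $J=\lceil\kappa n^3/(4\epsilon^2)\rceil$ and $\eta=M^{-1}\sqrt{\kappa/(nJ)}$, and repeat $\lceil(2\kappa/\epsilon)\ln(1/\delta)\rceil$ times:
> 1. $x^1\gets0$. For $j=1,\dots,J$, sample $g^j=g(x^j)$, and let $x^{j+1}$ be the Euclidean projection of $x^j+\eta g^j$ onto $\{x\in[0,1]^U:\sum_ix_i\le\kappa\}$.
> 2. Choose $j\in[J]$ uniformly, and round $p(x^j)$ to a set $S$ with $|S|\le2\kappa$.
> 3. If $f(S)\ge(1/2-\epsilon)\tau$, return $S$.

**Theorem 4.** *With probability at least $1-\delta$, `half-c` returns $S$ with $f(S)\ge(1/2-\epsilon)\tau$ and $|S|\le2k$, in polynomial time and $O(n^4k^3\epsilon^{-3}\ln(1/\delta))$ queries.*

The key step is Lemma 3. It says that $p(x)$ is worth half of $f(O)$ unless $g(x)$ points from $x$ toward $O$. Gradient ascent ensures that, on average, this happens only to a small extent.

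**Lemma 3.** *For every $x\in[0,1]^U$ and $O\subseteq U$,*

$$2F(p(x))\ge f(O)-\langle\mathbb E g(x),\mathbf 1_O-x\rangle .$$

## 3 Appendix for Section 2

The table compares the guarantees for constant $\alpha$ and $\delta$, ignoring rounding.

| Algorithm | Value of $f$ | Size ratio | Queries |
|---|---|---|---|
| `stream-c` (Chen and Crawford) | $(1-\epsilon)\tau$ | $O(1/\epsilon)$ | $O(\frac n\epsilon\log k)+(1/\epsilon)^{O(k/\epsilon)}$ |
| `branch-c` | $(1-\epsilon)\tau$ | $\ln(1/\epsilon)+\alpha$ | $nk\cdot O(L/\epsilon)^{k+1}$ |
| `sample-c` | $(1-\epsilon)\tau$ | $\ln(1/\epsilon)+\alpha$ | $nkL\cdot O(1/\epsilon)^k$ |
| Feldman and Kuhnle (2025) | $(1/2-\epsilon)\tau$ | $O(1/\epsilon)$ | polynomial |
| `half-c` | $(1/2-\epsilon)\tau$ | $2$ | polynomial |

### 3.1 Additional content for Section 2.1

**Proof of Lemma 1.** Choose $B_j\subseteq X_j\setminus O$ with $f(O\cup B_j)=f(O)-H(X_j)$. The sets $B_j$ are disjoint, so nonnegativity and submodularity give

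$$0\le f\Big(O\cup\bigcup_jB_j\Big)\le f(O)+\sum_j\big(f(O\cup B_j)-f(O)\big)=f(O)-\sum_jH(X_j).\qquad\square$$

**Proof of Lemma 2.** Let $V=f(O)-H(S)\ge0$, and let $S^i$ be the greedy set after $i$ steps. Since $S^i\subseteq S$, we have $f(S^i\cup O)\ge V$. The gain of step $i+1$ is nonnegative, and is at least $\Delta f(S^i,u)$ for each $u\in O\setminus S^i$. By submodularity,

$$V-f(S^i)\le f(S^i\cup O)-f(S^i)\le\kappa\big(f(S^{i+1})-f(S^i)\big).$$

Hence $V-f(S^{i+1})\le(1-1/\kappa)(V-f(S^i))$. Iterating and using $f(\emptyset)\ge0$ gives $V-f(S)\le e^{-t/\kappa}V$. $\square$

Now take $O=OPT$, and let $S=\mathtt{greedy}(W,t_k)$ for some $W\supseteq OPT$. Since $e^{-\alpha}\le1-\alpha/2$ and $2/m\le\alpha\epsilon/2$, Lemma 2 shows that

$$H(S)\le\frac2mf(OPT)\quad\Longrightarrow\quad f(S)\ge(1-\epsilon e^{-\alpha})\Big(1-\frac{\alpha\epsilon}2\Big)\tau\ge(1-\epsilon)\tau.\tag{1}$$

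**Proof of Theorem 1.** We show that the algorithm stops by $\kappa=k$, which gives $|S|\le t_k$. Define an ideal run by

$$W_1=U,\qquad S_j^*=\mathtt{greedy}(W_j,t_k),\qquad W_{j+1}=W_j\setminus(S_j^*\setminus OPT).$$

Every $W_j$ contains $OPT$, and the sets $S_j^*\setminus OPT$ are disjoint. By Lemma 1, some $j\le m$ has $H(S_j^*)\le f(OPT)/m$. Then $f(S_j^*)\ge(1-\epsilon)\tau$ by (1).

Let $I^*$ consist of the pairs $(j,i)$ for which step $i$ of the $j$th ideal call chooses an element of $OPT$ that no earlier call chose. Then $|I^*|\le k$. Consider the run of `branch-c` with $\kappa=k$ and $I=I^*$. By induction on $j$, until it returns it has $S_j=S_j^*$, and after the $j$th update it has $P=OPT\cap(S_1^*\cup\dots\cup S_j^*)$ and $W=W_{j+1}$. It therefore reproduces the ideal run and returns a solution.

Since $t_\kappa\le L\kappa$, the number of choices of $I$ for a given $\kappa$ is at most $\sum_{l\le\kappa}\binom{mL\kappa}{l}\le(emL)^\kappa$. Each choice costs $O(mL\kappa n)$ queries. Summing over $\kappa\le k$ gives the bound. $\square$

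**Proof of Theorem 2.** Consider one trial with $\kappa=k$. The event $OPT\subseteq R$ has probability $m^{-k}$. Conditioned on it, $R\setminus OPT$ is distributed as one color class of a uniformly random $m$-coloring of $U\setminus OPT$. Lemma 1 and symmetry among the colors give $\mathbb E[H(R)\mid OPT\subseteq R]\le f(OPT)/m$.

By Markov's inequality, with conditional probability at least $1/2$ we have $H(S)\le H(R)\le2f(OPT)/m$, and (1) applies. A trial therefore succeeds with probability at least $m^{-k}/2$, and all trials with $\kappa=k$ fail with probability at most $\delta$. Each trial with $\kappa\le k$ returns at most $t_k$ elements and costs $O(Lkn)$ queries. Summing the numbers of trials gives the bound. $\square$

### 3.2 Additional content for Section 2.2

All three parts use the following standard argument.

**Lemma 4.** *Let $f$ be a random instance with a fixed threshold, and let $f_*$ be a fixed function. Suppose each outcome designates some sets as revealing, so that:*

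- *$f(S)=f_*(S)$ whenever $S$ is not revealing;*
- *every acceptable output is revealing;*
- *each fixed set is revealing with probability at most $\pi$.*

*If an algorithm succeeds within $Q$ queries with probability at least $1/2$, then $Q+1\ge1/(2\pi)$.*

**Proof.** Fix the coins of the algorithm, and run it on $f_*$ for at most $Q$ queries. Its queries and output form at most $Q+1$ sets that do not depend on $f$. If none of them is revealing, the run on $f$ is identical and does not succeed. So the success probability is at most $(Q+1)\pi$. $\square$

**The function for parts (a) and (b).** Take integers $r\ge0$, $d\ge2$, $q=r+d$ and $q\le\ell\le n$. Put $\theta=1-1/d$. Define $\phi(0)=0$ and $\phi(s+1)-\phi(s)=\theta^{(s-r)_+}$. Thus $\phi(s)=q-d\theta^{s-r}$ for $s\ge r$.

Let $O$ be a uniformly random $q$-subset of $U$. For $i=|S\cap O|$ and $j=|S\setminus O|$, let

$$G(S)=\begin{cases}\phi(i+j)&i\le r,\\ q-(q-i)\theta^j&i\ge r.\end{cases}$$

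The two cases agree at $i=r$. The marginal gain of an element of $O$ is $\theta^{(\min\{i,r\}+j-r)_+}$. The gain of any other element is this quantity times $\min\{1,(q-i)/d\}$. Both are nonnegative and nonincreasing in $i$ and $j$, so $G$ is monotone and submodular.

For $i\ge r$, Bernoulli's inequality gives $q-i\le d\theta^{i-r}$. Hence $G(S)\ge\phi(|S|)$ for every $S$.

Let $f_O=\min\{G,\phi(\ell)\}$. It is monotone and submodular, and $f_O(O)=\phi(\ell)$ because $G(O)=q>\phi(\ell)$. Call $S$ revealing if $|S|<\ell$ and $|S\cap O|>r$. Then

$$f_O(S)\ge\phi(\min\{|S|,\ell\}),\quad\text{with equality unless $S$ is revealing.}\tag{2}$$

By a union bound, a fixed set is revealing with probability at most

$$\binom q{r+1}(\ell/n)^{r+1}\le2^q(\ell/n)^{r+1}.\tag{3}$$

**Proof of Theorem 3(a).** Use the given $r$. As $q\to\infty$, the ratio $\phi(\lfloor\beta q\rfloor)/q$ tends to $1-e^{-\beta}<1-\epsilon$. Also $\phi(\ell)\to q$ as $\ell\to\infty$. So we can fix $q$, and then $\ell>\max\{q,\beta q\}$, with $\phi(\lfloor\beta q\rfloor)<(1-\epsilon)\phi(\ell)$.

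Take $f=f_O$ and $\tau=\phi(\ell)$, so that $|OPT|\le q$. An acceptable output has at most $\beta q$ elements, so by (2) it is revealing. Lemma 4 and (3) give $Q=\Omega(n^{r+1})$. For large $n$ this exceeds $n^r\max_{k\le q}h(k)$. $\square$

**Proof of Theorem 3(b).** Put $\Lambda=\ln(1/\epsilon)-1\ge4$, and take

$$d=\lceil q/\Lambda\rceil+1,\qquad r=q-d,\qquad\ell=2q .$$

Then $2\le d\le q/2$ and $\ell\le n$. Let $f(S)=f_O(S)-\epsilon|S|$, which is submodular.

Since $\theta\ge e^{-1/(d-1)}$, every increment of $\phi$ up to $\ell$ is at least

$$\theta^{q+d-1}\ge e^{-q/(d-1)-1}\ge e^{-\Lambda-1}=\epsilon .$$

So $\phi(\min\{s,\ell\})-\epsilon s$ starts at $0$, is nondecreasing up to $s=\ell$, and then decreases. It is still nonnegative at $s=n$, because $\phi(\ell)\ge r\ge q/2\ge\epsilon n$. By (2), $f\ge0$.

Set $\tau=f(O)=\phi(\ell)-\epsilon q<q$, so that $|OPT|\le q$. A set that is not revealing has value at most

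$$\phi(\ell)-\epsilon\ell=\tau-\epsilon q<(1-\epsilon)\tau .$$

Hence every acceptable output is revealing.

We have $\ell/n\le5\epsilon$, $r+1\ge q-1-q/\Lambda$ and $e^{-\Lambda}\le5\epsilon<1$. So the bound (3) is at most

$$2^q(5\epsilon)^{q-1}e^q\le6(28\epsilon)^{q-1}.$$

Lemma 4 completes the proof. $\square$

**Proof of Theorem 3(c).** We hide two sets so that a query learns nothing unless it is correlated with both.

*Construction.* Split $U$ into $U'$ of size $2q$ and $U''$ of size $n-2q$. Choose $q$-subsets $O'\subseteq U'$ and $O''\subseteq U''$ uniformly and independently. For a set $S$, let $a,b,w,z$ be the sizes of its intersections with $O'$, $U'\setminus O'$, $O''$, $U''\setminus O''$, each divided by $q$. Thus $a,b,w\in[0,1]$. Write $s=a+b$ and $y=w+z$.

Fix two twice continuously differentiable functions $\rho_1,\rho_2:[0,1]\to[0,1]$ such that:

- $\rho_1$ is nondecreasing, equals $0$ on $[0,1/3]$, and equals $1$ on $[1/2,1]$;
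- $\rho_2$ is nonincreasing, has $\rho_2(0)=1$, and equals $0$ on $[1/6,1]$.

Let $\rho(a,b)=\rho_1(a)\rho_2(b)$. Let the constant $C\ge1$ bound the absolute values of its first and second partial derivatives. Set

$$c=\frac1{4608C^2},\qquad\lambda=8\epsilon,\qquad Y=\frac1{4C\lambda}\ge6,$$

$$\chi(y)=(1-y/Y)_+^3,\qquad\Sigma(y)=\int_0^y\chi,\qquad\mu(s)=(1-s)_+^3 .$$

We will use $\chi'\le0\le\chi''$, $\ 1-\chi(y)\le3y/Y$, $\ 0\le\mu''\le6$, and $3C\lambda\Sigma\le3C\lambda Y/4=3/16$. Define

$$f(S)=s(2-s)+3C\lambda\,\Sigma(y)\mu(s)+C\lambda\,(1-\chi(y))(3-s)+\lambda\,w\,\chi(y)\rho(a,b).\tag{4}$$

All four terms are nonnegative, since $0\le s\le2$.

*Submodularity.* The right side of (4) is twice continuously differentiable in $(a,b,w,z)$. A second difference of $f$ is a double integral of one of its second partial derivatives. It therefore suffices to show that all of these, including the diagonal ones, are nonpositive.

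- If both variables are in $\{a,b\}$, the derivative is at most $-2+\frac3{16}\cdot6+C\lambda<0$.
- If both are in $\{w,z\}$, then for some $\nu\in\{0,1,2\}$ it equals
$$3C\lambda\chi'\mu-C\lambda\chi''(3-s)+\lambda\rho\,(w\chi''+\nu\chi').$$
This is at most $-\lambda\chi''+\lambda\chi''=0$.
- If there is one variable of each kind, then for some $\nu\in\{0,1\}$ it equals
$$\lambda\chi'(C+w\rho')+\lambda\chi\,(3C\mu'+\nu\rho'),$$
where $\rho'$ is a first partial derivative of $\rho$. The first summand is nonpositive, and so is the second when $\rho'\le0$. If $\rho'>0$, then $a\le1/2$ and $b\le1/6$. In that case $s\le2/3$ and $\mu'\le-1/3$, so the second summand is again nonpositive.

*Acceptable outputs.* Set $\tau=1+4\epsilon$. Since $f(O'\cup O'')\ge1+\lambda(1-3/Y)\ge\tau$, we have $|OPT|\le2q$.

Let $f_*$ be the sum of the first three terms of (4). It does not depend on $O'$ or $O''$. Call $S$ revealing if the fourth term is positive.

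The first two terms sum to at most $1-(1-s)^2+\frac3{16}(1-s)_+^3\le1$. An acceptable output has $y\le2c/\epsilon$, so its third term is at most

$$9C\lambda y/Y=2304C^2\epsilon^2y\le\epsilon .$$

Since $1+\epsilon<(1-\epsilon)\tau$, every acceptable output is revealing.

*Probability of revealing.* A revealing set has $|S\cap U''|<Yq$ and meets $O''$. For a fixed $S$, this has probability at most $Yq^2/(n-2q)$.

A revealing set also has $a-b>1/6$, which means that $|S\cap O'|$ exceeds its mean by more than $q/12$. By Hoeffding's inequality for sampling without replacement, this has probability at most $e^{-2(q/12)^2/q}=e^{-q/72}$.

The two events are independent. Lemma 4 and $n-2q\ge n/3$ now give

$$Q+1\ge\frac{(n-2q)e^{q/72}}{2Yq^2}=\frac{16C\epsilon(n-2q)e^{q/72}}{q^2}\ge\frac{5\epsilon n\,e^{q/72}}{q^2}.\qquad\square$$

### 3.3 Additional content for Section 2.3

**Proof of Lemma 3.** Write $o=\mathbf 1_O$, $p=p(x)$, $\bar a_i=\mathbb Ea_i$, $\bar b_i=\mathbb Eb_i$ and $\bar g=\mathbb Eg(x)$.

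As in the analysis of the double greedy algorithm, we turn $O$ into $A$ one element at a time. Let $Z_i=A_i\cup(O\cap U_i)$, so that $Z_0=O$ and $Z_n=A$. Let $\gamma_i=\Delta f(A_{i-1}\cup(O\cap U_i),i)$. Submodularity gives $b_i\le\gamma_i\le a_i$, and all three quantities are independent of the event $i\in A$. Therefore

$$\mathbb E[f(Z_i)-f(Z_{i-1})]=\begin{cases}p_i\,\mathbb E\gamma_i\ \ge\ p_i\bar b_i&i\notin O,\\ -(1-p_i)\,\mathbb E\gamma_i\ \ge\ -(1-p_i)\bar a_i&i\in O.\end{cases}$$

In both cases the lower bound equals $p_i\bar b_i-o_i\bar g_i$. Summing over $i$ and writing $o=x+(o-x)$ gives

$$F(p)-f(O)\ge\sum_i(1-x_i)p_i\bar b_i-\sum_ix_i(1-p_i)\bar a_i-\langle\bar g,o-x\rangle.\tag{5}$$

For the second sum, $x_i(1-p_i)=p_i/2$ and $p_i\bar a_i=\mathbb E[f(A_i)-f(A_{i-1})]$. Hence

$$\sum_ix_i(1-p_i)\bar a_i=\tfrac12\big(F(p)-f(\emptyset)\big)\le\tfrac12F(p).\tag{6}$$

For the first sum, let $T_i=\mathbb Ef(A_i\cup U_i)\ge0$. Then $T_n=F(p)$ and $T_{i-1}-T_i=(1-p_i)\bar b_i$. Also $(1-x_i)p_i=\omega_i(1-p_i)$. Since $0\le\omega_1\le\dots\le\omega_n\le1/2$, summation by parts gives

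$$\sum_i(1-x_i)p_i\bar b_i=\sum_i\omega_i(T_{i-1}-T_i)=\omega_1T_0+\sum_{i<n}(\omega_{i+1}-\omega_i)T_i-\omega_nT_n\ge-\tfrac12F(p).\tag{7}$$

Substituting (6) and (7) into (5) proves the lemma. $\square$

**Proof of Theorem 4.** If the initial check returns a set, that set satisfies the theorem. Otherwise, nonnegativity and submodularity give $f(S)\le\max\{1,|S|\}\,\tau/2\le M$ for every $S$. Hence $|a_i|,|b_i|\le M$ and $\|g^j\|^2\le nM^2$.

Consider one trial with $\kappa=k$, and let $o=\mathbf 1_{OPT}$. We follow the analysis of Zinkevich (2003). The point $o$ lies in the polytope, and projection does not increase the distance to it. So

$$\|x^{j+1}-o\|^2\le\|x^j-o\|^2-2\eta\langle g^j,o-x^j\rangle+\eta^2nM^2 .$$

Summing over $j$ and using $\|x^1-o\|^2=k$ gives

$$\frac1J\sum_{j=1}^J\langle g^j,o-x^j\rangle\le\frac k{2\eta J}+\frac{\eta nM^2}2=M\sqrt{\frac{kn}J}\le\epsilon\tau .$$

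Apply Lemma 3 conditionally on each $x^j$, and average over $j$. Together with the rounding guarantee, this gives

$$\mathbb Ef(S)\ge\frac1J\sum_{j=1}^J\mathbb EF(p(x^j))\ge\frac{f(OPT)-\epsilon\tau}2\ge\Big(\frac12-\frac\epsilon2\Big)\tau .$$

Since $|S|\le2k$, we always have $f(S)\le k\tau$. If the trial succeeds with probability $\pi$, then $\mathbb Ef(S)\le\pi k\tau+(1/2-\epsilon)\tau$. It follows that $\pi\ge\epsilon/(2k)$.

All trials with $\kappa=k$ therefore fail with probability at most $\delta$. Outside this event the algorithm stops with $\kappa\le k$, so $|S|\le2k$. By then it has run $O(k^2\epsilon^{-1}\ln(1/\delta))$ trials, each making $O(nJ)=O(kn^4/\epsilon^2)$ queries. Sorting, projection and rounding all take polynomial time. $\square$
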